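\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\setlist[enumerate]{noitemsep,topsep=0pt,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ind}[1]{\mathbf{1}\left(#1\right)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A short proof of the Lyapunov property for Glauber dynamics on lattice triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   Give each triangulation of the integer points of a lattice polygon the weight $\lambda^{L}$,
   where $L$ is the total $\ell_1$ length of its edges.
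   Stauffer proved that, for every $\lambda<1$ and under arbitrary constraint edges,
   a certain height function is a Lyapunov function for the edge-flipping Glauber dynamics.
   We give a short, self-contained proof of this theorem, for the same function and in the same generality.
   The weight of each edge is split unevenly between its two triangles,
   and this reduces the theorem to an elementary inequality for a single triangle.
   The resulting constants are explicit and depend polynomially on $1/(1-\lambda)$.
\newline
MSC 2020 \emph{subject classifications.} Primary 60J10; Secondary 60K35, 52C20.
\end{abstract}

%############################################################################################
\section{Introduction}\label{sec:intro}
Take a polygon with vertices in $\Z^2$ and cut it into triangles, using all of its integer points as vertices.
The result is a \emph{lattice triangulation}.
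Caputo, Martinelli, Sinclair and Stauffer~\cite{CMSS15} studied the measure that weights a triangulation by
$\lambda$ raised to the total length of its edges.
They also studied its Glauber dynamics, which at each step tries to exchange one diagonal of a parallelogram for the other.

Short edges are favored when $\lambda<1$.
However, an edge can shrink only when its two triangles have one particular shape, so most long edges may be unable to move.
Stauffer~\cite{S} overcame this obstacle with a function $\Psi_g$ that measures how far the triangulation is from its ground state
around a given edge $g$.
He proved that, for every $\lambda<1$, this function contracts in expectation as soon as it exceeds a constant.

\paragraph{Our contribution.}
We give a new proof of Stauffer's theorem (Theorem~\ref{thm:lyapunov} below).
The proof in~\cite{S} decomposes the triangulation into trees of influence and treats small and large leaves separately.
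It then matches the large leaves with roots along the paths of an auxiliary bipartite graph,
and shows that a path with one leaf too many must be long.
We need none of these steps.
Instead, each edge crossing $g$ hands its weight to its two triangles according to the explicit rule~\eqref{eq:phi},
and each triangle pays for the possible flips of its two shorter sides.
Lemma~\ref{lem:surplus} shows that a triangle keeps a fixed fraction of the weight of its longest side, up to a term of lower order.
The theorem follows by summing over the triangles.
Apart from the standard facts needed to define the model, no outside result is used.

\paragraph{Motivation and previous works.}
For background on lattice triangulations and their flips, see~\cite{Anclin,Eppstein,KZ}.
Rapid mixing for small $\lambda$ and slow mixing for $\lambda>1$ were proved in~\cite{CMSS15}.
The Lyapunov function is the basis of the results of~\cite{S} for all $\lambda<1$,
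among them exponential tails of edge lengths and tightness of local measures.
It is also a main input to the sharp mixing time bound for thin rectangles in~\cite{CMSS16}.
We know of no earlier proof of the theorem other than Stauffer's.

Several ingredients below are taken from earlier work.
The function $\Psi_g$, the computation of the effect of one flip,
and the plan of paying for increasing flips with longer decreasing edges come from~\cite{S}.
Section~\ref{sec:triangles} collects standard geometry, including the minimal parallelogram of~\cite{CMSS15}.
Section~\ref{sec:crossings} gives direct proofs of variants of~\cite[Propositions~4.2, 4.4 and~4.5]{S}.
In particular, the use of a constraint edge in Proposition~\ref{pro:box} follows the excluded region argument of~\cite{CMSS15,S}.
Exponential weights were used for biased surfaces by Greenberg, Randall and Streib~\cite{GRS},
and charging schemes are a familiar tool for triangulations; see, for example,~\cite{SS}.
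What is new here is the splitting rule and the local argument of Section~\ref{sec:proof}.
The rule was suggested by the classical formula for the Hilbert series of a monomial ideal in two variables~\cite[Chapter~3]{MS},
which relates the cells of a Young diagram to its inner and outer corners.

%############################################################################################
\section{Notation and statement of main result}\label{sec:results}
An \emph{edge} is an open segment that has its endpoints in $\Z^2$ and contains no point of $\Z^2$.
We write $pq$ for the edge with endpoints $p$ and $q$, and $|\cdot|$ for the $\ell_1$ length of an edge or a vector.
The edges of length $2$ are the \emph{unit diagonals}.
Two distinct edges that meet do so transversally, and we then say that they \emph{cross}.
The \emph{box} $B(e)$ is the smallest closed axis-parallel rectangle, possibly degenerate, that contains $e$.

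Fix a closed lattice polygon, not necessarily convex.
A \emph{triangulation} is a maximal family of disjoint edges contained in the polygon.
It is well known (see~\cite[Section~2.1]{CMSS15}) that its faces are triangles of area $1/2$,
and that the set $\Lambda$ of midpoints of its edges is the same for all triangulations.
We write $\sigma_x$ for the edge of $\sigma$ with midpoint $x$.
From now on, \emph{triangle} means a triangle of area $1/2$ with vertices in $\Z^2$.
Such a triangle contains no integer point other than its vertices.

A \emph{boundary condition} $\xi$ is a family of disjoint edges in the polygon that includes all the edges on its boundary.
Its members are called \emph{constraint edges}.
Let $\Omega^\xi$ be the set of triangulations containing $\xi$, and put
$$
   E_x^\xi=\{\sigma_x\colon \sigma\in\Omega^\xi\},
   \qquad
   E^\xi=\bigcup\nolimits_{x\in\Lambda}E_x^\xi .
$$
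By maximality, an edge in the polygon belongs to $E^\xi$ exactly when it crosses no constraint edge.
A \emph{ground state edge} is a shortest element of some $E_x^\xi$, and $\G^\xi$ is the set of all such edges.

An edge $e\in\sigma\setminus\xi$ is \emph{flippable} if its two triangles in $\sigma$ form a parallelogram.
The \emph{flip} replaces $e$ by the other diagonal $f$.
It is \emph{increasing} if $|f|>|e|$ and \emph{decreasing} if $|f|<|e|$.
One step of the Glauber dynamics with parameter $\lambda$ chooses $x\in\Lambda$ uniformly and,
if $e=\sigma_x$ is flippable, performs the flip with probability $\lambda^{|f|}/(\lambda^{|e|}+\lambda^{|f|})$.
We denote by $\sigma'$ the outcome of one step from $\sigma$, and by $\E_\sigma$ the corresponding expectation.
The dynamics is reversible for the measure $\pi^\xi(\sigma)\propto\lambda^{\sum_x|\sigma_x|}$ on $\Omega^\xi$.

If a decreasing flip in some triangulation of $\Omega^\xi$ replaces $e$ by $f$, we call $f$ the \emph{parent} of $e$.
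An edge has at most one parent (see Lemma~\ref{lem:flips}).
Write $f\preceq e$ if $f$ is reached from $e$ by passing to the parent zero or more times.
For $\alpha>1$ and $g\in\G^\xi$, Stauffer's function is
$$
   \Psi_g(\sigma)=\sum_{x\in\Lambda}\ \sum_{e\preceq\sigma_x}\alpha^{|e|-|g|}\,\ind{e\cap g\neq\emptyset}.
$$

\begin{theorem}[{Stauffer~\cite[Theorem~2.3]{S}}]\label{thm:lyapunov}
   Let $\lambda\in(0,1)$ and $\alpha\in(1,\lambda^{-1/2})$.
   There are $\psi_0>1$ and $\epsilon>0$, depending only on $\lambda$ and $\alpha$, with the following property.
   For every lattice polygon, every boundary condition $\xi$, every $g\in\G^\xi$ and
   every $\sigma\in\Omega^\xi$ with $\Psi_g(\sigma)\geq\psi_0$,
   $$
      \E_\sigma\big(\Psi_g(\sigma')\big)\leq\left(1-\frac{\epsilon}{|\Lambda|}\right)\Psi_g(\sigma).
   $$
\end{theorem}

We prove the theorem with
\begin{equation}
   \theta=\alpha^2\lambda,\qquad
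   \beta=1-\frac1\alpha,\qquad
   \delta=\frac{\beta(1-\theta)}{2},\qquad
   \epsilon=\frac{\beta\delta}{8},\qquad
   \psi_0=\frac{4}{\beta^5}\left(\frac4\delta\right)^6.
   \label{eq:constants}
\end{equation}
Note that $\theta,\beta,\delta\in(0,1)$.
Taking $\alpha=\lambda^{-1/4}$ makes all constants depend on $\lambda$ alone, as in the statement in~\cite{S}.
With this choice, $\epsilon$ has order $(1-\lambda)^3$ and $\psi_0$ has order $(1-\lambda)^{-17}$ as $\lambda\to1$.

%############################################################################################
\section{Triangles and flips}\label{sec:triangles}
Quadrants are closed, so the $\ell_1$ norm is additive on each of them.

\begin{lemma}\label{lem:shape}
   The vertices of any triangle can be labelled $p$, $r=p+u$ and $q=p+u+v$ so that $u$ and $v$ lie in a common quadrant and
   one of the following holds:
   \begin{enumerate}[label=(\alph*)]
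      \item $u$ is a horizontal unit vector and $v$ is a vertical unit vector;
      \item $u-v$ also lies in that quadrant.
   \end{enumerate}
\end{lemma}
\begin{proof}
   Two vectors $y,z\in\Z_{\geq0}^2$ with determinant $\pm1$ are either comparable coordinatewise or are the two unit vectors.
   Indeed, if $y_1>z_1$ and $z_2>y_2$, then
   $1=y_1z_2-y_2z_1\geq 1+y_2+z_1$, which forces $y=(1,0)$ and $z=(0,1)$.

   Order the three vertices by each of the two coordinates.
   Some vertex is the middle one in neither order, and so the two sides leaving it point into a common quadrant.
   Applying the observation above to these two sides, we find in both cases a vertex $r$ that lies in the box of the opposite side $pq$.
   Thus $u=r-p$ and $v=q-r$ lie in a common quadrant.
   Now apply the observation to $u$ and $v$, and exchange $p$ and $q$ if necessary.
\end{proof}

We always label triangles in this way; see Figure~\ref{fig:triangle}.
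We have $|pq|=|u|+|v|$ and $|u|\geq|v|$, with $|u|>|v|$ in case~(b), so the labelling is unique.
We call $pq$ the \emph{long side}, $pr$ and $rq$ the \emph{legs}, and $p$ the \emph{tip}.
A side is the long side if and only if its box contains the opposite vertex.

\begin{figure}[htbp]
   \begin{center}
   \begin{tikzpicture}[scale=1.6]
      \draw[gray!35] (0,0) grid (5,1);
      \fill[blue!15] (0,0)--(4,1)--(5,1)--cycle;
      \draw[thick] (0,0)--(4,1)--(5,1)--cycle;
      \draw[thick,dashed] (0,0)--(1,0)--(4,1);
      \draw[red,very thick] (2,0)--(2,1) node[above] {$g$};
      \node[below] at (0,0) {$p$};
      \node[below] at (1,0) {$p+v$};
      \node[above] at (4,1) {$r$};
      \node[above] at (5,1) {$q$};
   \end{tikzpicture}
   \end{center}\vspace{-.5cm}
   \caption{A triangle (shaded) with $u=(4,1)$, $v=(1,0)$ and tip $p$.
      The dashed triangle has long side $pr$ and tip $r$; it appears in the proof of Lemma~\ref{lem:surplus}.}
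   \label{fig:triangle}
\end{figure}

\begin{lemma}\label{lem:flips}
   Let $e$ be an edge.
   \begin{enumerate}
      \item If $|e|\geq2$, then on each side of $e$ there is exactly one triangle with long side $e$.
         These two triangles form a parallelogram $P(e)$, and their tips are the two endpoints of $e$.
         The other diagonal of $P(e)$ is shorter than $e$ if $|e|>2$, and is a unit diagonal if $|e|=2$.
      \item If a flip replaces $e$ by $f$, then either the two triangles of $e$ form $P(e)$,
         or $e$ is a leg of both and $|f|=|e|+2k$ for some integer $k\geq1$.
   \end{enumerate}
\end{lemma}
\begin{proof}
   For (i), we may assume that $e$ joins the origin to $(m,n)$, with $m,n\geq1$ coprime.
   The possible third vertices on one side of $e$ are the integer solutions $(i,j)$ of $in-jm=1$.
   Exactly one solution has $1\leq i\leq m$, and it lies in $B(e)$ because $j=(in-1)/m\in[0,n)$.
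   No solution with $i=0$ lies in $B(e)$. This gives existence and uniqueness.
   The reflection through the midpoint of $e$ maps this triangle and its tip to the triangle on the other side and its tip.
   The other diagonal is given by the vector $u-v$.
   Its length is $|u|-|v|<|e|$ in case~(b) of Lemma~\ref{lem:shape}, and $2$ in case~(a), which is the case $|e|=2$.

   For (ii), the same reflection exchanges the two triangles of a flippable edge, so $e$ is the long side of both or a leg of both.
   If $e=pr$ then $f$ is given by the vector $u+2v$, and if $e=rq$ it is given by $2u+v$.
\end{proof}

%############################################################################################
\section{Crossings of ground state edges}\label{sec:crossings}
Fix $\xi$ and $g\in\G^\xi$.
The minimality of $g$ enters the proof only through the following proposition.

\begin{proposition}\label{pro:box}
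   If $e\in E^\xi$ meets $g$, then $B(g)\subseteq B(e)$.
\end{proposition}
\begin{proof}
   If $|g|\leq2$, then $B(g)$ is a unit segment or a unit square,
   and it is contained in every box with integer corners that contains a point of $g$.
   So assume that $|g|>2$ and $e\neq g$.
   Then $e$ and $g$ cross, so neither is a constraint edge, and both are disjoint from all constraint edges.

   The other diagonal of $P(g)$ is shorter than $g$ and has the same midpoint, so it is not in $E^\xi$.
   Hence it crosses a constraint edge $c$. (If it leaves the polygon, it crosses a boundary edge.)
   Thus $g$, $e$ and $c$ all meet the interior of $P(g)$.

   The sides $u,v$ of $P(g)$ form a basis of $\Z^2$.
   Use them as coordinate vectors, so that $P(g)$ becomes $[0,1]^2$ and $g$ joins $(0,0)$ to $(1,1)$.
   An edge that meets $(0,1)^2$ has, in each coordinate, one endpoint at most $0$ and the other at least $1$.
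   So it is either \emph{rising}, with endpoints in $(-\infty,0]^2$ and $[1,\infty)^2$,
   or \emph{falling}, with endpoints in $(-\infty,0]\times[1,\infty)$ and $[1,\infty)\times(-\infty,0]$.
   A rising edge and a falling edge always cross, since the line through either one strictly separates the endpoints of the other.
   Now $g$ is rising and $c$ is disjoint from $g$, so $c$ is rising.
   Since $e$ is disjoint from $c$, it is rising too.

   Therefore $e$ is obtained from $g$ by adding a nonnegative combination of $u$ and $v$ to the endpoint $(1,1)$,
   and subtracting another from the endpoint $(0,0)$.
   As $u$ and $v$ lie in a common quadrant of the original coordinates, $B(e)$ contains $B(g)$.
\end{proof}

\begin{proposition}\label{pro:longside}
   If $g$ meets the interior of a triangle of some $\sigma\in\Omega^\xi$, then $g$ crosses the long side of that triangle.
   Consequently, if the parent of an edge meets $g$, then so does the edge.
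\end{proposition}
\begin{proof}
   The closure of $g$ meets the triangle in a chord through its interior.
   Suppose that $g$ does not cross $pq$.
   Then one end of the chord lies in $[p,r)$, the other lies in $(r,q]$, and they are not both vertices.
   So $g$ crosses one leg, and $B(g)$ contains a point other than $r$ of the closure of the other leg.
   This contradicts Proposition~\ref{pro:box}, because $B(pr)\cap B(rq)=\{r\}$.

   If $g$ meets the parent of $e$, then it meets the interior of $P(e)$.
   Hence it meets $e$ or the interior of one of the two halves of $P(e)$.
   These halves have long side $e$ and belong to a triangulation in $\Omega^\xi$, so the first statement applies.
\end{proof}

Define the \emph{weight} of an edge $e$ as $w(e)=\alpha^{|e|-|g|}$.
Given $\sigma\in\Omega^\xi$, let $X$ be the set of edges of $\sigma$ that meet $g$.

\begin{lemma}\label{lem:sums}
   We have $\sum_{e\in X}w(e)\geq\beta\,\Psi_g(\sigma)$ and $\sum_{e\in X}1/w(e)\leq\beta^{-4}$.
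\end{lemma}
\begin{proof}
   By Proposition~\ref{pro:longside}, only midpoints with $\sigma_x\in X$ contribute to $\Psi_g(\sigma)$.
   The edges $e\preceq\sigma_x$ have distinct integer lengths, none exceeding $|\sigma_x|$,
   so their total weight is at most $w(\sigma_x)\sum_{n\geq0}\alpha^{-n}=w(\sigma_x)/\beta$.

   For $e\in X$, the box $B(e)$ is obtained by moving the four sides of $B(g)$ outwards by integers $n_1,\ldots,n_4\geq0$,
   and $w(e)=\alpha^{n_1+\cdots+n_4}$.
   Distinct edges of $\sigma$ have distinct boxes, since the two diagonals of a box cross.
   Summing $\alpha^{-(n_1+\cdots+n_4)}$ over all choices gives the second bound.
\end{proof}

%############################################################################################
\section{Proof of the Lyapunov property (Theorem~\ref{thm:lyapunov})}\label{sec:proof}
Fix $\xi$, $g$ and $\sigma$, and let $\cT$ be the set of triangles of $\sigma$ whose interior meets $g$.
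For a flippable edge $e\in\sigma$, let $\rho(e)$ be twice the expected change of $\Psi_g$ given that the dynamics chooses $e$.
For the other edges, let $\rho(e)=0$. Then
\begin{equation}
   \E_\sigma\big(\Psi_g(\sigma')\big)-\Psi_g(\sigma)=\frac{1}{2|\Lambda|}\sum_{e\in\sigma}\rho(e).
   \label{eq:drift}
\end{equation}
Suppose that the flip replaces $e$ by $f$.
A decreasing flip has probability at least $1/2$, and it deletes the term of $e$ from $\Psi_g$. So
\begin{equation}
   \rho(e)\leq-w(e)\ind{e\in X}\qquad\text{if }|f|<|e|.
   \label{eq:dec}
\end{equation}
An increasing flip adds the term of $f$. Since $1+\lambda^{2k}\geq2\lambda^k$, we get
\begin{equation}
   \rho(e)=\frac{2\lambda^{2k}\alpha^{2k}}{1+\lambda^{2k}}\,w(e)\ind{f\cap g\neq\emptyset}
   \leq\theta\,w(e)\ind{f\cap g\neq\emptyset}\qquad\text{if }|f|=|e|+2k,\ k\geq1.
   \label{eq:inc}
\end{equation}
Any other flip exchanges two unit diagonals, which have no parents, and so replaces the term of $e$ by that of $f$.
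In all cases, $\rho(e)>0$ is possible only if $f$ meets $g$.

Throughout this section we assume that
\begin{equation}
   \text{$X$ does not consist of a single edge of length $|g|$.}
   \label{eq:nontrivial}
\end{equation}
This is no loss, since otherwise Lemma~\ref{lem:sums} gives $\Psi_g(\sigma)\leq1/\beta<\psi_0$.
By~\eqref{eq:nontrivial}, we have $g\notin\sigma$. Hence every $e\in X$ crosses $g$.
In particular, $e$ is not a constraint edge, both of its triangles are in $\cT$, and $|e|\geq2$ by Proposition~\ref{pro:box}.

\subsection{Proof overview}
We pay for the increasing flips with the weights of the edges in $X$.
Each such edge divides its weight between its two triangles, and each triangle in $\cT$ pays for its two legs.
An edge of $X$ that is the long side of both its triangles gives away its weight and is not paid for,
which accounts for its decreasing flip.

An even division would not work.
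A leg that misses $g$ may come to cross $g$ after a flip, and it may be almost as long as the long side.
Its triangle then needs almost all the weight of the long side.
But this happens only if $g$ passes close to the endpoint of the long side that is not the tip.
We therefore give the larger share to the side of the edge on which the tip is farther from $g$.

\subsection{Expected change in terms of triangles}
For $p\in\Z^2$, let $d(p)$ be the $\ell_1$ distance from $p$ to $B(g)$, and put $a_p=\alpha^{d(p)}\geq1$.
If $pq\in X$, then $p$ and $q$ are opposite corners of a box containing $B(g)$.
Hence $|pq|=d(p)+|g|+d(q)$, that is,
$$
   w(pq)=a_pa_q .
$$
For $pq\in X$, define
\begin{equation}
   \phi(p,q)=\tfrac12\big(a_pa_q+\theta a_p-\theta a_q\big).
   \label{eq:phi}
\end{equation}
Since $a_q\leq a_pa_q$, we have
\begin{equation}
   \phi(p,q)+\phi(q,p)=w(pq)
   \qquad\text{and}\qquad
   \phi(p,q)\geq\tfrac{1-\theta}{2}\,w(pq).
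   \label{eq:phiprop}
\end{equation}

Let $T\in\cT$ and let $e\in X$ be a side of $T$.
Consider the half of $P(e)$ that lies on the same side of $e$ as $T$; this is $T$ itself if $e$ is the long side of $T$.
Let $y$ be the tip of that half and let $z$ be the other endpoint of $e$.
The \emph{share} of $T$ in $e$ is
$$
   h_T(e)=\phi(y,z).
$$
Shares are positive, and by Lemma~\ref{lem:flips}(i) the two shares in $e$ add up to $w(e)$.
The \emph{cost} of an edge is $c(e)=w(e)$ if $e\in X$, and $c(e)=\theta w(e)$ otherwise.
The \emph{surplus} of $T$ is
$$
   S(T)=\sum_{\text{sides $e$ of $T$ in $X$}}h_T(e)\ -\sum_{\text{legs $e$ of $T$}}c(e).
$$

\begin{lemma}\label{lem:charge}
   We have $\sum_{e\in\sigma}\rho(e)\leq-\sum_{T\in\cT}S(T)$.
\end{lemma}
\begin{proof}
   Let $m(e)$ be the number of triangles in $\cT$ that have $e$ as a leg.
   Since the two shares in an edge add up to its weight, it suffices to show that every $e\in\sigma$ satisfies
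   \begin{equation}
      \rho(e)\leq m(e)c(e)-w(e)\ind{e\in X}.
      \label{eq:edge}
   \end{equation}

   Let $e\notin X$. We may assume that $\rho(e)>0$, so that $e$ flips to an edge meeting $g$.
   Then $g$ meets the interior of one of the two triangles of $e$.
   By Proposition~\ref{pro:longside}, $e$ is a leg of that triangle.
   So $m(e)\geq1$, the flip is increasing, and~\eqref{eq:inc} gives~\eqref{eq:edge}.

   Let $e\in X$, so that~\eqref{eq:edge} reads $\rho(e)\leq(m(e)-1)w(e)$. We use Lemma~\ref{lem:flips}.
   If $m(e)=2$, then $e$ is unflippable or its flip is increasing, and~\eqref{eq:inc} applies.
   If $m(e)=1$, then $e$ is unflippable and $\rho(e)=0$.
   If $m(e)=0$, then the two triangles of $e$ form $P(e)$, so $e$ is flippable.
   Here $|e|>2$. Otherwise $P(e)=B(e)$ would be a unit square with diagonals $e$ and $g$, contrary to~\eqref{eq:nontrivial}.
   So the flip is decreasing, and~\eqref{eq:dec} applies.
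\end{proof}

\subsection{The surplus of one triangle}
For $T\in\cT$, let $W_T$ be the weight of the long side of $T$.
This side is in $X$ by Proposition~\ref{pro:longside}, and so $W_T\geq1$.

\begin{lemma}\label{lem:surplus}
   Every $T\in\cT$ satisfies $S(T)\geq\delta W_T-2W_T^{2/3}$.
\end{lemma}
\begin{proof}
   Label $T$ as in Lemma~\ref{lem:shape} and write $W=W_T=a_pa_q$.
   The share of $T$ in its long side is $\phi(p,q)$.
   A leg of length at most $\frac23|pq|$ costs at most $W\alpha^{-|pq|/3}\leq W^{2/3}$.
   This always applies to the leg $rq$. There are three cases for the leg $pr$.

   \emph{Case 1: $|u|\leq2|v|$.}
   Then $pr$ also has length at most $\frac23|pq|$, and~\eqref{eq:phiprop} gives
   $$
      S(T)\geq\tfrac{1-\theta}{2}\,W-2W^{2/3}.
   $$

   \emph{Case 2: $pr\notin X$.}
   The closure of $g$ enters $T$ through $pq$ and must leave it through $[r,q]$.
   Thus $d(q)\leq|v|$, which gives $w(pr)=a_pa_q\alpha^{-|v|}\leq a_p$.
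   Using $a_p+a_q\leq W+1$, we obtain
   $$
      S(T)+W^{2/3}\geq\phi(p,q)-\theta a_p
      =\tfrac12\big(W-\theta(a_p+a_q)\big)
      \geq\tfrac{1-\theta}{2}\,W-\tfrac12 .
   $$

   \emph{Case 3: $|u|>2|v|$ and $pr\in X$.}
   Consider the triangle with vertices $p$, $p+v$ and $r$, which is dashed in Figure~\ref{fig:triangle}.
   It lies on the same side of $pr$ as $T$.
   Since $v$ and $u-v$ lie in a common quadrant, its long side is $pr$.
   Since $|u-v|=|u|-|v|>|v|$, its tip is $r$.
   Hence $h_T(pr)=\phi(r,p)=w(pr)-\phi(p,r)$.
   Moreover, $a_pa_r=w(pr)=a_pa_q\alpha^{-|v|}$ shows that $a_r\leq a_q/\alpha$. Therefore
   $$
      S(T)+W^{2/3}\geq\phi(p,q)-\phi(p,r)
      =\tfrac12(a_p-\theta)(a_q-a_r)
      \geq\tfrac12(1-\theta)a_p\cdot\beta a_q=\delta W.
   $$
   As $\delta\leq\frac{1-\theta}{2}$ and $W\geq1$, the lemma holds in each case.
\end{proof}

\subsection{Finishing the proof}
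\begin{proof}[Proof of Theorem~\ref{thm:lyapunov}]
   Each edge of $X$ is a side of two triangles in $\cT$.
   Each $T\in\cT$ has at most two sides in $X$, and its long side is one of them.
   So Lemma~\ref{lem:sums} gives
   $$
      \sum_{T\in\cT}W_T\geq\sum_{e\in X}w(e)\geq\beta\,\Psi_g(\sigma)
      \qquad\text{and}\qquad
      \sum_{T\in\cT}\frac1{W_T}\leq2\sum_{e\in X}\frac1{w(e)}\leq\frac{2}{\beta^4}.
   $$
   For every $W>0$ we have $2W^{2/3}\leq\frac\delta2W+2(4/\delta)^5/W$,
   where the first term suffices if $W^{1/3}\geq4/\delta$ and the second suffices otherwise.
   Summing Lemma~\ref{lem:surplus} over $\cT$ and recalling~\eqref{eq:constants}, we get
   $$
      \sum_{T\in\cT}S(T)\geq\frac{\beta\delta}{2}\,\Psi_g(\sigma)-\frac{4}{\beta^4}\left(\frac4\delta\right)^5
      =4\epsilon\,\Psi_g(\sigma)-2\epsilon\psi_0 .
   $$
   By~\eqref{eq:drift} and Lemma~\ref{lem:charge},
   \begin{equation}
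      \E_\sigma\big(\Psi_g(\sigma')\big)-\Psi_g(\sigma)\leq\frac{\epsilon}{|\Lambda|}\big(\psi_0-2\Psi_g(\sigma)\big).
      \label{eq:final}
   \end{equation}
   When $\Psi_g(\sigma)\geq\psi_0$, the right-hand side is at most $-\epsilon\Psi_g(\sigma)/|\Lambda|$.
\end{proof}

%############################################################################################
\section{Direct consequences}\label{sec:consequence}
The applications in~\cite{S} also need a bound on the expected change when $\Psi_g$ is small.
Our argument provides one, and with it explicit versions of the equilibrium estimates in~\cite[Proposition~6.2 and Corollary~7.4]{S}.

\begin{corollary}
   Inequality~\eqref{eq:final} holds for every $\sigma\in\Omega^\xi$.
   Consequently, the mean of $\Psi_g$ under $\pi^\xi$ is at most $\psi_0/2$,
   and the $\pi^\xi$-probability that some edge of length at least $|g|+\ell$ meets $g$ is at most $\psi_0\alpha^{-\ell}/2$.
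\end{corollary}
\begin{proof}
   We proved~\eqref{eq:final} under~\eqref{eq:nontrivial}, so suppose that $X=\{e_0\}$ with $|e_0|=|g|$.
   Every triangle in $\cT$ has long side $e_0$, and an edge $e$ with $\rho(e)>0$ is either $e_0$ or a leg of such a triangle.
   There are at most five such edges, and each has $\rho(e)\leq w(e)\leq1$.
   On the other hand, $\Psi_g(\sigma)\leq1/\beta$, so
   $\epsilon(\psi_0-2\Psi_g(\sigma))\geq2\cdot4^5-1>5/2$.
   This gives~\eqref{eq:final}.
   The left-hand side of~\eqref{eq:final} has mean zero under $\pi^\xi$, which bounds the mean of $\Psi_g$.
   The last claim follows from Markov's inequality.
\end{proof}

%############################################################################################
\begin{thebibliography}{9}

\bibitem{Anclin}
E.~E. Anclin.
An upper bound for the number of planar lattice triangulations.
\emph{J. Combin. Theory Ser. A}, 103:383--386, 2003.

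\bibitem{CMSS15}
P.~Caputo, F.~Martinelli, A.~Sinclair, and A.~Stauffer.
Random lattice triangulations: structure and algorithms.
\emph{Ann. Appl. Probab.}, 25(3):1650--1685, 2015.

\bibitem{CMSS16}
P.~Caputo, F.~Martinelli, A.~Sinclair, and A.~Stauffer.
Dynamics of lattice triangulations on thin rectangles.
\emph{Electron. J. Probab.}, 21, 2016. arXiv:1505.06161.

\bibitem{Eppstein}
D.~Eppstein.
Happy endings for flip graphs.
\emph{J. Comput. Geom.}, 1(1):3--28, 2010.

\bibitem{GRS}
S.~Greenberg, D.~Randall, and A.~P. Streib.
Sampling biased monotonic surfaces using exponential metrics.
arXiv:1704.07322, 2017.

\bibitem{KZ}
V.~Kaibel and G.~M. Ziegler.
Counting lattice triangulations.
In \emph{Surveys in Combinatorics 2003}. Cambridge University Press, 2003.

\bibitem{MS}
E.~Miller and B.~Sturmfels.
\emph{Combinatorial Commutative Algebra}.
Springer, 2005.

\bibitem{SS}
M.~Sharir and A.~Sheffer.
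Counting triangulations of planar point sets.
\emph{Electron. J. Combin.}, 18(1):P70, 2011.

\bibitem{S}
A.~Stauffer.
A Lyapunov function for Glauber dynamics on lattice triangulations.
\emph{Probab. Theory Related Fields}, 169:469--521, 2017.
Statement numbers refer to arXiv:1504.07980.

\end{thebibliography}

\end{document}
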